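\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Graphic arrangements and face rings]{Graphic arrangements and face rings:\\ a short proof of the Abe--Murai isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe and Murai proved that, for a connected graph $G$, the translation invariant logarithmic vector fields of the graphic arrangement $\A_G$ form a module isomorphic to the face ring of a simplicial poset $P_G$.
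Their proof depends on M\"uhlherr's generating theorem and on Duval's basis of a face ring.
In this note, we prove the isomorphism directly from the definitions.
One comparison of coefficients gives a vector space basis of the module, and a ring homomorphism carries the standard monomials of the face ring bijectively onto this basis.
In particular, the isomorphism respects products.
\end{abstract}

\maketitle

\section{Introduction}

The module $D(\A)$ of logarithmic vector fields of a hyperplane arrangement $\A$ is seldom known explicitly when it is not free.
Graphic arrangements are an exception.
Abe and Murai \cite{AM} described their vector fields by means of face rings of simplicial posets, and deduced formulas for the local cohomology, projective dimension and regularity.
The purpose of this note is to give a short proof of their description that uses no earlier theorem about arrangements or face rings.

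We begin with the arrangement.
Fix a field $\K$ and put
\[
S=\K[x_1,\dots,x_\ell], \qquad R=\K[x_i-x_j \mid 1\le i<j\le \ell]\subset S.
\]
For a simple graph $G$ on $[\ell]=\{1,\dots,\ell\}$, the {\bf graphic arrangement} $\A_G$ consists of the hyperplanes $x_u=x_v$ in $\K^\ell$, one for each edge $\{u,v\}$.
Its module of {\bf logarithmic vector fields} is
\[
D(\A_G)=\Big\{\sum_{v=1}^\ell f_v\partial_{x_v} \ \Big|\ f_v\in S,\ f_u-f_v\in(x_u-x_v) \text{ for all edges }\{u,v\}\Big\}.
\]
Those with all $f_v\in R$ form an $R$-module $D_R(\A_G)$.
We identify $\sum_v f_v\partial_{x_v}$ with $(f_1,\dots,f_\ell)$.
Then $D_R(\A_G)$ is a submodule of $R^\ell$, and $R^\ell$ is an $R$-algebra under coordinatewise multiplication.

We turn to face rings, which are due to Stanley \cite{St}.
A finite poset $P$ with a least element $\hat0$ is {\bf simplicial} if each interval $[\hat0,\sigma]$ is a Boolean lattice, whose rank is denoted by $\rank(\sigma)$.
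Two elements $\sigma,\tau$ with a common upper bound lie in one such interval, so they have a meet $\sigma\wedge\tau$.
Write $\sigma\vee\tau$ for the set of minimal common upper bounds of $\sigma$ and $\tau$.
The {\bf face ring} $\K[P]$ is the commutative $\K$-algebra with generators $x_\sigma$ $(\sigma\in P)$ of degree $\rank(\sigma)$ and relations
\begin{equation}\label{relations}
x_{\hat0}=1,\qquad x_\sigma x_\tau=x_{\sigma\wedge\tau}\sum_{\rho\in\sigma\vee\tau}x_\rho\quad(\sigma,\tau\in P),
\end{equation}
where the right-hand side of the second relation means $0$ if $\sigma\vee\tau=\emptyset$.

The poset $P_G$ of \cite{AM} consists of the pairs $(W,T)$ in which $T\subsetneq[\ell]$ and $W$ is the vertex set of a connected component of $G-T$, the subgraph induced on $[\ell]\setminus T$.
Here $(W,T)\le(W',T')$ means that $W\supset W'$ and $T\subset T'$, where $\subset$ allows equality.
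For connected $G$ this poset is simplicial (see Lemma \ref{lem:boolean}), and $\K[P_G]$ becomes an algebra over $S$, hence over $R$, by letting $x_i$ act as
\[
X_i=\sum_{W:\ (W,\{i\})\in P_G}x_{(W,\{i\})}.
\]
We prove the main theorem of \cite{AM} in the following form.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph on $[\ell]$. The assignment
\[
x_{(W,T)}\longmapsto\theta_{W,T}=\sum_{v\in W}\Big(\prod_{t\in T}(x_t-x_v)\Big)\partial_{x_v}
\]
defines an injective $R$-algebra homomorphism $\phi:\K[P_G]\to R^\ell$ with image $D_R(\A_G)$.
In particular, $D_R(\A_G)\cong\K[P_G]$ as graded $R$-modules.
\end{theorem}

The proof in \cite{AM}, which is the only earlier one that we know, rests on M\"uhlherr's theorem on generators of $D(\A_G)$ \cite{Mu}.
That theorem is proved by deleting edges one at a time from the complete graph, studying an intersection of ideals attached to paths at each step, and then reducing an infinite generating set to a finite one (see \cite{Ni,WG} for recent extensions).
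Abe and Murai derive a $\K$-basis of $D_R(\A_G)$ from it, take a $\K$-basis of $\K[P_G]$ from Duval \cite{Du}, and compare multiplication rules for the two bases.
The present proof is simpler in three respects.
\begin{itemize}
\item It needs no generating theorem and no induction on graphs. In suitable coordinates, the conditions defining $D_R(\A_G)$ just say that certain scalars are equal, and a basis can be read off (Proposition \ref{prop:basis}).
\item It needs no basis theorem for face rings. We use only that standard monomials span (Lemma \ref{lem:span}).
\item It needs no multiplication rules for bases. Since $\phi$ is a ring homomorphism, $R$-linearity amounts to the equality $\phi(X_i-X_j)=(x_i-x_j)\cdot 1$ (Lemma \ref{lem:hom}).
\end{itemize}

Several ingredients come from earlier work.
The vector fields $\theta_{W,T}$ appear in \cite{ST,Mu}, and the basis in Proposition \ref{prop:basis} is that of \cite[Proposition 2.11]{AM}.
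The coordinates $x_i-x_v$ are used there to prove linear independence, and they also occur in \cite[\S3]{Mu}.
Our observation is that using them at all vertices $v$ at once gives membership and spanning as well.
The coordinatewise product is that of generalized splines, which DiPasquale \cite{Di} applied to graphic arrangements.
The closest model for the map $\phi$ is the theorem of Maeda, Masuda and Panov \cite[Theorem 5.5]{MMP}, following \cite{MP}, that the equivariant cohomology of a torus graph is a face ring.
The $\theta_{W,T}$ play the role of their Thom classes, our check of the relations follows \cite[Lemma 4.3]{MMP}, and Proposition \ref{prop:basis} takes the place of the successive elimination of monomials in \cite[Lemma 4.4]{MMP}.
Their theorem does not cover Theorem \ref{thm:main}: the edge labels at each vertex of a torus graph must form a basis of the space of labels, and for the labels $x_u-x_v$ on a connected graph this forces the graph to be complete.

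The whole proof is in \S2. In \S3 we compare $\phi$ with the map of \cite{AM} and recover the generators of $D(\A_G)$ used there.

\section{Proof of Theorem \ref{thm:main}}

We describe a spanning set of $\K[P_G]$ and a basis of $D_R(\A_G)$, and then show that $\phi$ matches the first with the second.
From now on, $G$ is a connected graph on $[\ell]$, and we identify connected components with their vertex sets.

\subsection*{A spanning set for $\K[P_G]$}
Let $P$ be a simplicial poset.
A {\bf standard monomial} of $\K[P]$ is a product $x_{\sigma_1}\cdots x_{\sigma_k}$ with $k\ge0$ and $\hat0<\sigma_1\le\dots\le\sigma_k$.
The next lemma is the easy half of the straightening law for face rings (see \cite{St} and \cite[Lemma 5.4]{MP}).

\begin{lemma}\label{lem:span}
The standard monomials span $\K[P]$ over $\K$.
\end{lemma}

\begin{proof}
Consider any product $x_{\sigma_1}\cdots x_{\sigma_k}$.
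If $\sigma_j\not\le\sigma_{j+1}$ for some $j$, then by \eqref{relations} it is zero or a sum of products in which $x_{\sigma_j}x_{\sigma_{j+1}}$ is replaced by $x_{\sigma_j\wedge\sigma_{j+1}}x_\rho$.
As $\sigma_j\wedge\sigma_{j+1}<\sigma_j$, this replacement lowers $(\rank(\sigma_1),\dots,\rank(\sigma_k))\in\Z_{\ge0}^k$ in the lexicographic order.
So after finitely many steps all products satisfy $\sigma_1\le\dots\le\sigma_k$, and it remains to drop the factors $x_{\hat0}=1$.
\end{proof}

We need one property of the poset $P_G$.
Call $T$ the {\bf support} of $(W,T)$, and for $v\in[\ell]$ put
\[
B_v=\{(W,T)\in P_G\mid v\in W\}.
\]

\begin{lemma}\label{lem:boolean}
The set $B_v$ is closed downwards in $P_G$, and taking supports is an isomorphism from $B_v$ to the Boolean lattice of subsets of $[\ell]\setminus\{v\}$.
In particular, $P_G$ is simplicial with $\hat0=([\ell],\emptyset)$ and $\rank(W,T)=|T|$.
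\end{lemma}

\begin{proof}
Going down in $P_G$ can only enlarge $W$, so $B_v$ is closed downwards.
For $T\subset[\ell]\setminus\{v\}$, exactly one component of $G-T$ contains $v$, and this component can only shrink as $T$ grows. This gives the isomorphism.
The last assertion follows because the sets $B_v$ cover $P_G$ and $G$ is connected.
\end{proof}

\subsection*{A basis for $D_R(\A_G)$}
For $\bm a\in\Z_{\ge0}^\ell$, $v\in[\ell]$ and $W\subset[\ell]$, let $\supp(\bm a)=\{i\mid a_i>0\}$ and
\[
y_v^{\bm a}=\prod_{i\in\supp(\bm a)}(x_i-x_v)^{a_i},\qquad
\eta_{W,\bm a}=\sum_{v\in W}y_v^{\bm a}\,\partial_{x_v}.
\]
Note that $y_v^{\bm a}=0$ if $a_v>0$.

\begin{prop}\label{prop:basis}
The elements $\eta_{W,\bm a}$ with $(W,\supp(\bm a))\in P_G$ form a $\K$-basis of $D_R(\A_G)$.
\end{prop}

\begin{proof}
For each $v$, the ring $R$ is a polynomial ring in the variables $x_i-x_v$ $(i\ne v)$, so the $y_v^{\bm a}$ with $a_v=0$ form a $\K$-basis of $R$.
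Hence the coefficients of any $\theta=\sum_vf_v\partial_{x_v}\in R^\ell$ have unique finite expansions
\[
f_v=\sum_{\bm a:\ a_v=0}c_{\bm a}(v)\,y_v^{\bm a}\qquad(c_{\bm a}(v)\in\K).
\]
We view $c_{\bm a}$ as a function on the vertices of $G-\supp(\bm a)$.

Let $\{u,v\}$ be an edge of $G$.
Modulo $x_u-x_v$ we have $y_u^{\bm a}\equiv y_v^{\bm a}$, so both vanish unless $a_u=a_v=0$. Therefore
\[
f_u-f_v\equiv\sum_{\bm a:\ a_u=a_v=0}\big(c_{\bm a}(u)-c_{\bm a}(v)\big)\,y_v^{\bm a}\pmod{x_u-x_v}.
\]
The $y_v^{\bm a}$ in this sum are linearly independent modulo $x_u-x_v$, since setting $x_u=x_v=0$ turns them into distinct monomials.
So $f_u-f_v\in(x_u-x_v)$ if and only if $c_{\bm a}(u)=c_{\bm a}(v)$ for all $\bm a$ such that $\{u,v\}$ is an edge of $G-\supp(\bm a)$.

Thus $\theta\in D_R(\A_G)$ if and only if each $c_{\bm a}$ is constant on each component $W$ of $G-\supp(\bm a)$.
For fixed $\bm a$, the indicator functions of these components form a basis of the space of such functions, and they correspond to the elements $\eta_{W,\bm a}$.
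\end{proof}

\subsection*{Proof of the main theorem}
For $T\subset[\ell]$, let $\bm1_T\in\{0,1\}^\ell$ be the vector with support $T$, and abbreviate $y_v^{\bm1_T}$ to $y_v^T$.

\begin{lemma}\label{lem:hom}
There is an $R$-algebra homomorphism $\phi:\K[P_G]\to R^\ell$ with $\phi(x_{(W,T)})=\theta_{W,T}$ for all $(W,T)\in P_G$.
\end{lemma}

\begin{proof}
Fix $v\in[\ell]$.
The $v$th coordinate $\phi_v$ of the assignment sends $x_{(W,T)}$ to $y_v^T$ if $(W,T)\in B_v$, and to $0$ otherwise.
We check the relations \eqref{relations} using Lemma \ref{lem:boolean}.
Clearly $\phi_v(x_{\hat0})=1$.
If $\sigma$ or $\tau$ lies outside $B_v$, then so does every $\rho\in\sigma\vee\tau$, and both sides of the second relation go to $0$.
Suppose that $\sigma,\tau\in B_v$, with supports $T,U$.
Since $B_v$ is Boolean and closed downwards, $\sigma\wedge\tau$ is the element of $B_v$ with support $T\cap U$, and exactly one element of $\sigma\vee\tau$ lies in $B_v$, namely the element of $B_v$ with support $T\cup U$.
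So the relation goes to the identity
\[
y_v^T\,y_v^U=y_v^{T\cap U}\,y_v^{T\cup U}.
\]
Hence $\phi=(\phi_1,\dots,\phi_\ell)$ is a well-defined homomorphism of $\K$-algebras.

The set $B_v$ has one element with support $\{i\}$ if $i\ne v$, and none if $i=v$.
In both cases
\begin{equation}\label{eq:Xi}
\phi_v(X_i)=x_i-x_v.
\end{equation}
Thus $\phi_v(X_i-X_j)=x_i-x_j$ for all $v,i,j$, so $\phi$ is a homomorphism of $R$-algebras.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a chain $\hat0<\sigma_1\le\dots\le\sigma_k$ in $P_G$, and write $\sigma_j=(W_j,T_j)$ and $\hat0=(W_0,T_0)$.
Since $W_0\supset\dots\supset W_k$, multiplying coordinatewise gives
\[
\phi(x_{\sigma_1}\cdots x_{\sigma_k})=\eta_{W,\bm a},
\quad\text{where } W=W_k \text{ and } \bm a=\bm1_{T_1}+\dots+\bm1_{T_k}.
\]
Here $(W,\supp(\bm a))=(W_k,T_k)\in P_G$.

Conversely, each pair $(W,\bm a)$ with $(W,\supp(\bm a))\in P_G$ comes from exactly one chain.
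Indeed, $\bm a$ has a unique expression $\bm1_{T_1}+\dots+\bm1_{T_k}$ with $\emptyset\ne T_1\subset\dots\subset T_k$, given by $k=\max_ia_i$ and $T_j=\{i\mid a_i>k-j\}$.
We then can and must take $W_j$ to be the component of $G-T_j$ containing $W$.
(If $\bm a=\bm0$, then $W=[\ell]$ because $G$ is connected, and $k=0$.)

By Lemma \ref{lem:span} and Proposition \ref{prop:basis}, the map $\phi$ therefore sends a family spanning $\K[P_G]$ bijectively onto a $\K$-basis of $D_R(\A_G)$.
Hence it is injective with image $D_R(\A_G)$.
It is $R$-linear by Lemma \ref{lem:hom}, and it preserves degrees since the nonzero coefficients of $\theta_{W,T}$ are homogeneous of degree $|T|=\rank(W,T)$.
\end{proof}

\begin{example}
Let $G$ be the cycle with edges $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{1,4\}$, and let $\bm a=(2,0,1,0)=\bm1_{\{1\}}+\bm1_{\{1,3\}}$.
The components of $G-\{1,3\}$ are $\{2\}$ and $\{4\}$, so $\bm a$ contributes the two basis elements
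\[
(x_1-x_v)^2(x_3-x_v)\partial_{x_v}=\phi\big(x_{(\{2,3,4\},\{1\})}\,x_{(\{v\},\{1,3\})}\big)\qquad(v=2,4).
\]
\end{example}

\begin{rem}
The proof uses neither division nor a dimension count, so it is valid over any commutative ring $\K$.
Connectedness is not used in Proposition \ref{prop:basis}, which therefore holds for all graphs.
\end{rem}

\section{Applications and related results}

Two inputs of the proof in \cite{AM} now follow as consequences. Nothing in this section is needed for Theorem \ref{thm:main}.

\subsection*{The map of Abe and Murai}
Put $\xi_i=\sum_v(x_i-x_v)\partial_{x_v}$, so that $\phi(X_i)=\xi_i$ by \eqref{eq:Xi}.
For $\bm b\in\Z_{\ge0}^\ell$, write $X^{\bm b}=\prod_iX_i^{b_i}$ and $\xi^{\bm b}=\prod_i\xi_i^{b_i}$, the latter product being taken in $R^\ell$.
For $(W,T)\in P_G$ we have
\begin{equation}\label{eq:compare}
\phi\big(x_{(W,T)}X^{\bm b}\big)=\xi^{\bm b}\,\theta_{W,T}=\eta_{W,\bm b+\bm1_T}.
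\end{equation}
Theorem \ref{thm:main} and Proposition \ref{prop:basis} thus give the following statement, which is deduced from Duval's basis in \cite[Lemma 2.4]{AM}.

\begin{cor}
The products $x_{(W,T)}X^{\bm b}$ with $(W,T)\in P_G$ and $\supp(\bm b)\subset T$ form a $\K$-basis of $\K[P_G]$.
\end{cor}

\begin{rem}
Abe and Murai define their isomorphism on this basis by the formula \eqref{eq:compare}.
So it coincides with $\phi$ and is an isomorphism of rings.
Multiplication by $\xi_i$ is their operation $x_i\circ$, so we also recover the $S$-linearity noted in \cite[Remark 2.14]{AM}.
\end{rem}

\subsection*{Generators of $D(\A_G)$}
The next statement is the version of M\"uhlherr's theorem on which the proof of Abe and Murai is built \cite[Corollary 2.10]{AM}.

\begin{cor}
The vector fields $\theta_{W,T}$ with $(W,T)\in P_G$ generate $D_R(\A_G)$ as an $R$-module and $D(\A_G)$ as an $S$-module.
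\end{cor}

\begin{proof}
Let $M\subset D_R(\A_G)$ be their $R$-span.
Given $(W,T)\in P_G$, choose $w\in W$.
Since $x_i-x_v=(x_i-x_w)+(x_w-x_v)$, we have
\[
\xi_i\,\theta_{W,T}=(x_i-x_w)\theta_{W,T}+\sum_{W'}\theta_{W',T\cup\{w\}},
\]
where $W'$ runs over the components of $G-(T\cup\{w\})$ contained in $W$.
Hence $\xi_iM\subset M$ for all $i$, and $M=D_R(\A_G)$ by \eqref{eq:compare} and Proposition \ref{prop:basis}.

As $S=R[x_1]$ is a polynomial ring over $R$, any $\theta\in D(\A_G)$ can be written as $\sum_jx_1^j\theta^{(j)}$ with $\theta^{(j)}\in R^\ell$.
An element of $R[x_1]$ is divisible by $x_u-x_v\in R$ only if all its coefficients are.
So each $\theta^{(j)}$ lies in $D_R(\A_G)$, which proves the second assertion.
\end{proof}

\end{document}
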